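# Orthogonal and symplectic irregular connections, and finiteness of wild character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Katz–Deligne–Arinkin reduction to non-rigid orthogonal and symplectic connections on the Riemann sphere, with any number of irregular singularities, possibly ramified. An irreducible connection of this kind with $d>0$ moduli is carried to one of rank $O(d)$ by a composition of Fourier transforms, twists and Möbius transformations which commutes with duality. As an application, we obtain a finiteness theorem for the wild character varieties of a given dimension, in which the curve, the formal data and the simple structure group all vary.

## 1. Introduction

Wild character varieties parametrise meromorphic connections on a curve with prescribed formal data. Boalch [Bo] has proposed to classify them as abstract spaces, each realisation by connections being a representation of the space. In genus zero one space has representations of unbounded rank, because of three *basic operations*: Möbius transformations, twists by rank one connections, and the Fourier transform. The diagrams of Boalch–Yamakawa [BY2] and Douçot [D1] were introduced with this classification in view. A first question is whether the list is finite in each dimension.

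For $\mathrm{GL}_n$, the dimension is given by the quadratic form of the diagram. The other groups of unbounded rank are the orthogonal and symplectic groups, and they present two new difficulties:

- The Fourier transform of a self-dual connection is usually not self-dual.
- The dimension is the sum of a quadratic term and a linear term, and these can cancel.

To state the results, write $H^1(V)=H^1_{\mathrm{dR}}(\mathbb P^1,j_{!*}V)$ for a connection $V$ on a Zariski open subset of $\mathbb P^1$. Let $\mathcal M(x)$ be the wild character variety of irreducible connections with formal data $x$. Let $\mathcal M^+(x)$ and $\mathcal M^-(x)$ be its orthogonal and symplectic loci. These three spaces are smooth, with tangent spaces $H^1(\operatorname{End}V)$, $H^1(\Lambda^2V)$ and $H^1(\operatorname{Sym}^2V)$. For $V\in\mathcal M^\pm(x)$ we put $d(V)=\dim\mathcal M^\pm(x)$, which is even by Poincaré duality. We call an irreducible orthogonal connection of rank two *dihedral*.

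**Theorem 1.1.** *There is an absolute constant $c$ with the following property. Let $V\in\mathcal M^\pm(x)$ with $d=d(V)>0$. There is a composition $\Phi$ of basic operations, commuting with duality, such that*
$$\operatorname{rk}\Phi V\le c\,d,\qquad d(\Phi V)=d,$$
*and $\Phi$ maps $\mathcal M^\pm(x)$ bijectively onto $\mathcal M^+(\Phi x)$ or $\mathcal M^-(\Phi x)$. Moreover, either*
$$\dim H^1(\operatorname{End}V)\le 6d+20,$$
*or $\Phi$ can be chosen so that $\Phi V$ is dihedral.*

The proof gives $c=2\cdot10^4$, which we have not tried to optimise. Omitting duality from the argument gives the linear case.

**Theorem 1.2.** *Let $V\in\mathcal M(x)$ and $d=\dim H^1(\operatorname{End}V)$. If $d>2$, a composition of basic operations reduces $V$ to rank at most $cd$. If $d=2$, such a composition reduces $x$ to a multiple of formal data of rank at most $c$.*

Call a collection of connections *bounded* if the genus, the dimension of the group, the number of singular points and the slopes are bounded. The corresponding wild character varieties have finitely many quasi-Hamiltonian presentations [BY1], in which only conjugacy classes vary. They therefore lie in finitely many algebraic families.

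**Theorem 1.3.** *Fix $d>0$. Consider all irreducible $G$-connections $P$ with $\dim H^1(\operatorname{ad}P)=d$, on all curves and for all simple adjoint groups $G$. Outside a bounded collection, the curve is $\mathbb P^1$ and $G$ is classical.*

*In that case let $V_i$ be the irreducible summands of $P$ in the standard representation. Their numbers of moduli add up to at most $d$, and to exactly $d$ if $P$ is general in its component. Each $V_i$ with a positive number of moduli is carried by basic operations, respecting duality in types $B,C,D$, to one of the following:*

1. *a member of a bounded collection depending only on $d$;*
2. *a dihedral connection, induced from a curve of genus at most $d/2$;*
3. *only if $G=\mathrm{PGL}_n$ and $d=2$, a connection whose formal data are a multiple of bounded formal data.*

**Corollary 1.4.** *For each $d>0$, the connected components of the $d$-dimensional manifolds $\mathcal M^\pm(x)$ have finitely many diffeomorphism types, as $x$ runs over all formal data of all ranks. The same holds for $\mathcal M(x)$ if $d>2$.*

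We do not treat the rigid case $d=0$, and we do not produce explicit lists. The earlier results in this direction are as follows.

1) Rigid linear connections reduce to rank one, by Katz [Ka] in the tame case and by Deligne and Arinkin [Ar] in general.

2) For $\mathrm{GL}_n$ and fixed positive dimension, finiteness was proved by Oshima [Os] for Fuchsian equations and by Hiroe–Oshima [HO] for unramified ones. Douçot [D2] treated a single ramified Stokes circle and raised the general question.

3) Middle convolution with the quadratic character exchanges orthogonal and symplectic local systems [DR]. Reflection functors commuting with an involution also appear in Li's work on quiver varieties [Li].

4) Closest to Theorem 1.3 is the recent preprint [Log], on finiteness of logarithmic Hitchin systems of fixed dimension, including types $B,C,D$. Finiteness beyond type $A$ for simple poles should be credited to it. Here the singularities are arbitrary.

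### 1.1. The construction

We regard formal data as a divisor class $C$ on a rational surface with a Poisson structure. This dictionary is due to Rains [Ra] and Kontsevich–Soibelman [KS]; we prove the part that we need. Duality becomes an involution, whose fixed curve splits into two parts $F_+,F_-$ with
$$2d=C^2+F_+\cdot C-F_-\cdot C.$$
We make $C$ nef by reflections preserving this formula. Adjunction on the quotient surface then bounds $C^2$, as in the classical bound for the self-intersection of a curve of given genus [Ha]. This yields an invariant ruling on which $C$ has small degree. Finally we lift the change of ruling to an operation on connections, and use its integral kernel to show that it commutes with duality.

### 1.2. Organisation of the paper

Sections 2 and 3 concern formal data and basic operations. Section 4 introduces the surfaces, and Section 5 establishes the dimension formula. The theorems are proved in Section 6, and Section 7 gives examples. Three longer proofs about surfaces are placed in the appendices.

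## 2. Formal data of irregular connections

In this section we gather all formal data into one lattice. Connections which agree on a smaller open set are identified.

Let $I=\langle q\rangle$ be a Stokes circle at $a\in\mathbb P^1$, that is, a Galois orbit of exponential factors. Let $r(I)$ be its ramification order. Irreducible formal connections at $a$ are classified by pairs $(I,\mu)$ with $\mu\in\mathbb C^*$. We normalise $\mu$ to be $(-1)^{r(I)-1}$ times the monodromy around $I$, so that $\mu$ is the formal monodromy of the determinant.

Let $A$ be one of the groups $\mathbb C^*$, $\mathbb C$. An *index* is a triple $\varepsilon=(I,\alpha,k)$ with $\alpha\in A$ and $k\ge1$. We put $r(\varepsilon)=r(I)$. The *trivial index* $o_a$ has $I=\langle0\rangle_a$, $\alpha$ the neutral element, and $k=1$.

**Definition 2.1.** The lattice $N(A)$ consists of the integer vectors $x=(m_\varepsilon)$ which are nonzero on finitely many nontrivial indices, and for which $\operatorname{rk}x=\sum_{\varepsilon\text{ at }a}r(\varepsilon)m_\varepsilon$ is independent of $a$. We write $N=N(\mathbb C^*)$.

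A connection $V$ has a class $[V]\in N$. Its entry $m_{(I,\mu,k)}$ is the number of Jordan blocks of type $(I,\mu)$ and size at least $k$. This class is equivalent to the formal data of $V$. The character $\det x=\prod\mu^{m_{(I,\mu,k)}}$ equals $1$ on $[V]$. Duality acts on $N$ by $\tau:(I,\mu,k)\mapsto(-I,\mu^{-1},k)$.

For $\varepsilon=(I,\alpha,k)$, extend the irregularity $\operatorname{Irr}\operatorname{Hom}(I,\cdot)$ linearly and set
$$\delta(\varepsilon,x)=\operatorname{rk}x+\frac{\operatorname{Irr}\operatorname{Hom}(I,x)-m_\varepsilon(x)}{r(I)},$$
$$x\cdot x'=\sum_\varepsilon r(\varepsilon)\,m_\varepsilon(x')\,\delta(\varepsilon,x)-2\operatorname{rk}x\operatorname{rk}x'.\tag{2.1}$$
This form is symmetric. The Euler–Poincaré formula [Ar, §3.1] reads
$$-\chi(j_{!*}V)=\sum_a\bigl(\operatorname{rk}V+\operatorname{Irr}_aV-h^0_a(V)\bigr)-2\operatorname{rk}V,\tag{2.2}$$
where $h_a^0$ counts formal horizontal sections. Hence $[V]\cdot[V']=-\chi(j_{!*}\operatorname{Hom}(V,V'))$.

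In particular, for irreducible $V$ we have $\dim H^1(\operatorname{End}V)=2+[V]^2$, which is the dimension formula of [D1]. For non-isomorphic irreducible connections we have $[V]\cdot[V']\ge0$.

The *vertical root* $v_{(I,\alpha,k)}$ has entry $-1$ at $(I,\alpha,k)$, entry $1$ at $(I,\alpha,k+1)$, and no others. It has rank $0$ and square $-2$, and
$$x\cdot v_{(I,\alpha,k)}=m_{(I,\alpha,k)}-m_{(I,\alpha,k+1)}.$$
We write $v_a=v_{o_a}$, and take this as the class of the delta module at $a$.

## 3. Action of the basic operations

We now describe the action of the basic operations on formal data, on modules, and on moduli spaces. A *word* is a composition of basic operations.

### 3.1. The stationary phase formula

Möbius transformations and twists permute the indices. For $A=\mathbb C$, a twist is given by a rational one-form, and adds $r(I)$ times its residue to $\alpha$.

The *modified formal data* of $x$ are obtained by deleting each $o_a$ with $a\ne\infty$, and lowering $k$ by one in the remaining indices with the same circle and the same $\alpha$. This identifies $N(A)$ with the free abelian group on the indices.

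Let $\mathcal F$ act on modified data by $(I,\alpha,k)\mapsto(\mathcal LI,\alpha,k)$, where $\mathcal L$ is the Legendre transform. The stationary phase formula ([Ma], [Sa], [D1, §3.1]) says that this is the action of the Fourier transform on minimal extensions. Its sign $(-1)^{\operatorname{Irr}}$ is absorbed by our normalisation of $\mu$. One has
$$\operatorname{rk}\mathcal Fx=\sum_{a\neq\infty}\delta(o_a,x)+\sum_{\varepsilon\text{ at }\infty}r(\varepsilon)m_\varepsilon\max(0,\operatorname{slope}\varepsilon-1).\tag{3.1}$$
Words preserve $\det$. They also preserve (2.1); for $\mathcal F$ this is the invariance theorem of [D1], and it follows as well from Proposition 4.1.

### 3.2. The Weyl group

Let $\Delta\subset N$ consist of the vertical roots and the classes of rigid irreducible connections. Its elements have square $-2$, determinant $1$ and nonnegative rank. Distinct elements have nonnegative product. The set $\Delta$ is stable under words and under $\tau$.

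Let $W$ be generated by the reflections $s_\beta x=x+(x\cdot\beta)\beta$ for $\beta\in\Delta$. Call a vector or linear form *dominant* if it is nonnegative on $\Delta$. The standard theory [Kac, §§3.11–3.12], applied to finite subsets of $\Delta$, gives:

- Each element of $W\Delta$ is a nonnegative or a nonpositive combination of $\Delta$.
- If $x$ is dominant and $u\in W$, then $ux-x$ is a nonnegative combination of the roots occurring in an expression of $u$.
- Two dominant linear forms in one $W$-orbit are equal.

Let $\widetilde W$ be the group generated by $W$ and the words. Its elements have the form $\Phi u$, with $\Phi$ a word and $u\in W$.

**Lemma 3.1.** *Let $V$ be irreducible and non-rigid, and let $g=\Phi u$. Then $\operatorname{rk}\Phi V\le\operatorname{rk}g[V]$, and all entries of $g[V]$ are nonnegative.*

*Proof.* We have $g[V]=u'[\Phi V]$ with $u'\in W$, and $[\Phi V]$ is dominant. This gives the inequality.

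Given $(I,\mu,k)$, choose $l>k$ so that $v_{(I,\mu,l)}$ does not occur in $u'$. Compose $u'$ with the transposition of $(I,\mu,k)$ and $(I,\mu,l)$. The result can still be written without $v_{(I,\mu,l)}$, and every other element of $\Delta$ has nonnegative entry at $(I,\mu,l)$. So the entry which has been moved there is nonnegative. ∎

### 3.3. Words preserving the rank

Let $\mathcal A$ be the quotient of the category of holonomic modules on $\mathbb A^1$ by the Serre subcategory generated by delta modules and minimal extensions of rigid irreducible connections. Words and duality act on $\mathcal A$. Duality commutes with Möbius transformations, inverts twists, and commutes with $\mathcal F$ up to $z\mapsto-z$.

**Lemma 3.2.** *If a word $\Psi$ preserves the rank on $N$, it is isomorphic on $\mathcal A$ to $M\mapsto\sigma_*(M\otimes L)$, with $\sigma$ Möbius and $L$ of rank one. Moreover $\Psi v_a=v_{\sigma(a)}$ for almost all $a$.*

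*Proof.* We claim that every word $\Psi$ is induced by the integral transform with a simple holonomic kernel $\mathcal K$ on $\mathbb A^1\times\mathbb A^1$, whose restriction $\mathcal K_a$ to $\{a\}\times\mathbb A^1$ is simple of class $\Psi v_a$ for almost all $a$. The claim includes that the other cohomology modules of the transform vanish in $\mathcal A$.

For the empty word take the delta module of the diagonal. To compose with $\mathcal F$, take the partial Fourier transform of $\mathcal K$.

To compose with a twist or a Möbius transformation, restrict $\mathcal K$ to $\mathbb A^1\times U$, where the operation is regular on $U$. Apply the operation and take the minimal extension. This gives the correct functor modulo delta modules. The $\mathcal K_a$ have distinct classes, so only finitely many are supported outside $U$. Almost all lines $\{a\}\times\mathbb A^1$ are non-characteristic for the modules involved, and restriction to them commutes with minimal extension. This proves the claim.

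If $\Psi$ preserves the rank, the general $\mathcal K_a$ is a single delta module. So $\mathcal K$ is generically a rank one connection $L$ on the graph of a rational map $\sigma$. The transform is $\sigma_*(M\otimes L)$, and comparing ranks gives $\deg\sigma=1$. ∎

### 3.4. Families

This paragraph is needed only for Corollary 1.4. It uses two standard properties of the Riemann–Hilbert–Birkhoff correspondence (see [BV] and [BE, §4]):

- An algebraic family of irreducible connections on a fixed open set, with constant formal data $x$ and smooth base, has a holomorphic classifying map to $\mathcal M(x)$.
- $\mathcal M(x)$ is covered by such families whose classifying maps are local biholomorphisms.

**Proposition 3.3.** *If $x^2\ge0$, every word $\Phi$ induces a biholomorphism $\mathcal M(x)\to\mathcal M(\Phi x)$.*

*Proof.* Only $\mathcal F$ requires an argument. By Hartogs' theorem in étale coordinates, it suffices to show that it transforms a family $(V_s)$ over a smooth curve $S$ into a family.

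Let $V_\eta$ be the generic member. Then $\mathcal FV_\eta$ has rank $n'=\operatorname{rk}\mathcal Fx$ and is regular on a fixed open set $U'$. Let $R=\mathcal O_{S,s}$, with uniformiser $\varpi$, and let $O=R[z]_{(\varpi)}$.

Choose a finitely generated $R[z]\langle\partial_z\rangle$-module $M$ spanning $j_{!*}V_\eta$. Then $O\otimes M$ is a lattice preserved by the connection. As $V_s$ is irreducible, this lattice is a multiple of the given one. So $j_{!*}V_s$ is a subquotient of $M/\varpi M$.

Thus $O\otimes\mathcal FM$ is torsion-free of rank $n'$, and its reduction has the subquotient $\mathcal FV_s$ of dimension $n'$. Such a module over a discrete valuation ring is free, and its reduction is exactly $\mathcal FV_s$. These lattices extend $\mathcal FV_\eta$ to a reflexive, hence locally free, sheaf with connection on $U'\times S$, with fibres $\mathcal FV_s$. ∎

## 4. Surfaces for general formal data

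In this section we realise $N(\mathbb C)$ as a lattice of divisor classes and compare it with $N$.

### 4.1. Poisson models

Let $\omega=dy\wedge dz$. A *model* is a smooth projective surface $Y$ with function field $\mathbb C(z,y)$ on which $\omega$ has no zeros. Its polar divisor $D$ is anticanonical.

Contracting a $(-1)$-curve or blowing up a point of $D$ gives another model. On the other hand, $\omega$ vanishes on every divisor lying over a point outside $D$. Hence any two models are dominated by a third. Let $\Lambda$ be the direct limit of the lattices $D^\perp\subset\operatorname{Pic}Y$ orthogonal to all components of $D$.

Every model is dominated by a *standard* one, built in three steps. First take the ruled surface compactifying $\Omega^1(\mathbf a)$, for a finite set $\mathbf a\ni\infty$. Next blow up singular points of $D$, obtaining a surface $Y_1$ whose fibres over $\mathbf a$ lie in $D$. Finally blow up smooth points of $D$. In particular all components of $D$ are rational. We write $f$ for the class of a fibre of $z$.

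Consider a component of multiplicity $r$ of the fibre over $a$. Along a general transversal germ,
$$y\,dz=\eta+(u+\cdots)z_a^{-p}dz_a,$$
where $\eta$ is a fixed Puiseux form consisting of more singular terms, and $u$ varies. The order of $\omega$ on the component is $r(1-p)-1$. So the pole is simple exactly when $p=1$, and then $\eta=dq$.

The simple components of $D$ are therefore curves $E_I$ indexed by Stokes circles, with multiplicity $r(I)$ in their fibre. The residue $\alpha=ru$ of $y\,dz$ is an affine coordinate on $E_I$, and $\operatorname{Res}\omega=\pm d\alpha$. By adjunction, the smooth points of $D$ on $E_I$ are those with $\alpha\ne\infty$.

Let $e_{(I,\alpha,k)}$ be the total exceptional class of the $k$-th successive blow-up at the point $\alpha$ of $E_I$.

**Proposition 4.1.** *The numbers $m_\varepsilon=x\cdot e_\varepsilon$ define an isometry $\Lambda\cong N(\mathbb C)$, with $\operatorname{rk}x=x\cdot f$. The basic operations are induced by the cotangent lifts of Möbius maps, the maps $y\mapsto y+h(z)$, and $(z,y)\mapsto(y,-z)$.*

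*Proof.* Write $x=\bar x-\sum m_\varepsilon e_\varepsilon$ with $\bar x\in\operatorname{Pic}Y_1$. The condition $x\in D^\perp$ says that $\bar x\cdot E_I=n_I:=\sum_{\alpha,k}m_{(I,\alpha,k)}$, and that $\bar x$ is orthogonal to the other components of $D$. The components of $D$ generate $\operatorname{Pic}Y_1$, subject only to the equality of the fibres. Unimodularity gives the bijection.

To compute $\bar x\cdot\bar x'$, choose $n_I$ general germs transversal to each $E_I$, and likewise for $x'$. Let $n,n'$ be the ranks. Let $p_i,p'_j$ be the pole orders of the Puiseux branches of $y\,dz$, and $p_{ij}=1+\operatorname{slope}(q_i-q_j')$ those of their differences.

Push down to the compactification of $T^*\mathbb P^1$. The multiplicities of $\bar x$ at the blown-up points are those of the germs, since both are determined by intersections with exceptional curves. The section $y=\infty$ has square $2$ and meets the image of $\bar x$ in $P=\sum_{a,i}p_i$ points. So the images have product $nP'+n'P-2nn'$. By Noether's formula we must subtract the local intersection numbers $\sum_{a,i,j}(p_i+p'_j-p_{ij})$. This leaves $\sum p_{ij}-2nn'$. Subtracting $\sum m_\varepsilon m'_\varepsilon$ gives (2.1).

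Möbius maps and twists preserve the ruling and act on the germs in the stated way. For the last map, blow up $Y_1$ at the trivial indices at finite distance. The complement of $D$ becomes $\mathbb A^2$, and the remaining blow-ups record the modified data. The map is an automorphism of $\mathbb A^2$. It sends $E_I$ to $E_{\mathcal LI}$ by the definition of the Legendre transform, and preserves $\alpha$ because it changes $y\,dz$ by an exact form. ∎

By a *$(-2)$-curve* we mean a smooth rational curve disjoint from $D$. Those contained in fibres of $z$ are the vertical roots.

A *differential ruling* is a ruling $z'$ such that $\mathbb C(z,y)=\mathbb C(z',y')$ and $\omega=dy'\wedge dz'$ for some $y'$. Equivalently, the horizontal part of $D$ is twice a section.

**Proposition 4.2.** *Every $(-2)$-curve is carried by a word to a vertical root. Every differential ruling is carried by a word to the ruling $z$.*

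The proof adapts Arinkin's algorithm and is given in Appendix A.

### 4.2. Charts

A *labelling* is a bijection from the indices of $\Lambda$ to those of $N$ which preserves circles, and matches trivial indices at almost all points. It induces an isometry $\varphi:\Lambda\to N$ preserving the rank. A *chart* is an isometry $g\varphi$ with $g\in\widetilde W$.

**Lemma 4.3.** *Charts are stable under composition on the right with words and with reflections in $(-2)$-curves. If $\psi$ is a chart and $\beta$ is a $(-2)$-curve with $\det\psi(\beta)=1$, then $\psi(\beta)\in W\Delta$.*

*Proof.* A labelling can be transported along a Möbius map, or along twists with the same exponential factors. Before a Fourier transform, compose it with a tame twist and finitely many transpositions in $W$, so that it matches all trivial indices at finite distance. It then induces a bijection on modified data, which can be transported along $\mathcal L$. This treats words.

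By Proposition 4.2 we may now suppose that $\beta$ is vertical. Then $s_\beta$ transposes two indices, so $\varphi s_\beta$ is a labelling. If $\det\varphi(\beta)=1$, the images of these two indices have the same $(I,\mu)$, so $\varphi(\beta)\in W\Delta$. Finally, $\widetilde W$ preserves $\det$ and $W\Delta$. ∎

**Lemma 4.4.** *Let $V$ be irreducible and non-rigid, and let $\psi$ be a chart. Suppose $C=\psi^{-1}[V]$ is defined on $Y$ and is nonnegative on the $(-2)$-curves of $Y$. Then $C$ is nef.*

*Proof.* We have $C^2\ge0$, and $C\cdot f>0$ by Lemma 3.1. So $C$ is in the closed positive cone and is nonnegative on curves of nonnegative square. By adjunction it remains to consider a $(-1)$-curve $E\not\subset D$.

Blow up $E\cap D$, with exceptional class $e$. Then $\beta=E-e$ is a $(-2)$-curve, and $C\cdot E=s_\beta C\cdot e$. This is an entry of $s_\beta C$, so it is nonnegative by Lemmas 4.3 and 3.1. ∎

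Reflecting $C$ in a $(-2)$-curve on which it is negative lowers its degree against an ample class. That degree stays positive, so any sequence of such reflections terminates.

## 5. Dimension of the wild character variety

In this section $V$ is irreducible, orthogonal or symplectic, of rank $n$, with $d=d(V)>0$. In particular it is non-rigid.

### 5.1. Formula for the dimension

The involution $\iota(z,y)=(z,-y)$ negates $\omega$ and acts on indices by $(I,\alpha,k)\mapsto(-I,-\alpha,k)$. An isolated fixed point has Jacobian determinant $1$, so it lies on $D$ and may be blown up. We use standard models on which $\iota$ is regular with no isolated fixed point. Its fixed locus $F$ is then a disjoint union of smooth rational curves.

Suppose $I=-I$. At the point $\alpha=0$ of $E_I\subset Y_1$, the involution acts by $-1$ along $E_I$. On a normal coordinate $t=z_a^{1/r}$ it acts by $+1$ if $I$ is tame. It acts by $-1$ if $I$ is wild, since it must negate $q(t)$.

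So the fixed curves outside $D$ are the zero section $Z$ and the $k$-th exceptional curves over these points, with $k$ even for $I$ tame and $k$ odd for $I$ wild.

Choose a labelling with $\varphi\iota=\tau\varphi$ as follows. If $I=-I$, send the indices $(I,0,k)$, in order, to the following pairs $(\mu,k)$:
$$\begin{aligned}I\text{ tame}:&\quad(1,1),\ [(-1,1),(-1,2)],\ [(1,2),(1,3)],\ [(-1,3),(-1,4)],\dots\\ I\text{ wild}:&\quad[(1,1),(1,2)],\ [(-1,1),(-1,2)],\ [(1,3),(1,4)],\dots\end{aligned}$$
On the other indices use $(I,\alpha,k)\mapsto(I,h_I(\alpha),k)$, for any bijections $h_I$ between the remaining values such that $h_{-I}(-\alpha)=h_I(\alpha)^{-1}$.

The brackets correspond to the vertical fixed curves outside $D$. Give each such curve the sign $\mu$ of its bracket, and give $Z$ the sign $+$. If $V$ is orthogonal, reverse all signs. Let $F_+$ and $F_-$ be the unions of the curves of each sign. Take $Y$ large enough that $C=\varphi^{-1}[V]$ is defined on it.

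**Proposition 5.1.** *With $\psi=\varphi$ we have*
$$2d=C^2+F_+\cdot C-F_-\cdot C,\tag{5.1}$$
*and, for every $(-2)$-curve $\beta$ which is invariant but not fixed,*
$$\det\psi(\beta)=(-1)^{F_-\cdot\beta}.\tag{5.2}$$

*Proof.* Let $\ell=\chi(j_{!*}\Lambda^2V)-\chi(j_{!*}\operatorname{Sym}^2V)$. Then $2d=C^2+\ell$ in the symplectic case, and $2d=C^2-\ell$ in the orthogonal case. By (2.2),
$$\ell=\sum_a(n+\operatorname{Irr}_aV-t_a)-2n=Z\cdot C+\sum_a(m_{o_a}-t_a),$$
where $t_a$ is the trace of the flip on formal horizontal sections of $V\otimes V$.

A Jordan block contributes to $t_a$ only if its size is odd and $(I,\mu)$ is self-dual. It then contributes the sign of the invariant form on $(I,\mu)$. For tame $I$ this sign is $+1$.

For wild $I$, take a basis $w_i$ permuted cyclically by the formal monodromy, with $w_r=-\mu w_0$; here $r$ is even. The form pairs $w_i$ with $w_{i+r/2}$. Invariance gives $\langle w_0,w_{r/2}\rangle=-\mu\langle w_{r/2},w_0\rangle$, so the sign is $-\mu$.

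The number of odd blocks is $m_1-m_2+m_3-\cdots$. Hence $m_{o_a}-t_a$ is the sum of $\mu(m_k-m_{k+1})$ over the brackets at $a$. This proves (5.1).

For an invariant class, the factors of $\det$ cancel in pairs, except those with $I=-I$ and $\mu=-1$. This gives (5.2) for the unreversed signs. The curve $\beta$ has two fixed points, so $F\cdot\beta=2$, and reversing the signs does not change the parity. ∎

### 5.2. Passing to a nef class

**Proposition 5.2.** *There are a chart $\psi$ with $\psi\iota=\tau\psi$, and signs on the fixed curves of $Y$ outside $D$, such that $C=\psi^{-1}[V]$ is nef on $Y$ and satisfies (5.1).*

*Proof.* Let $R^+$ be the positive real roots generated by the $(-2)$-curves of $Y$. We modify the chart and the signs, keeping (5.1), (5.2) and the property
$$\gamma\in R^+,\ \det\psi(\gamma)=1\quad\Longrightarrow\quad C\cdot\gamma\ge0.\tag{5.3}$$

First we check (5.3) for $\varphi$. By Lemma 4.3, $\varphi(\gamma)\in W\Delta$. If it has positive rank, it is a nonnegative combination of $\Delta$. If it has rank zero, $\gamma$ is a sum of consecutive vertical roots. The same is then true of $\varphi(\gamma)$, because $\varphi$ preserves the order of indices with equal $\mu$. In both cases we conclude by dominance of $[V]$.

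Now let $\beta$ be a $(-2)$-curve with $C\cdot\beta<0$. Then $\det\psi(\beta)\ne1$. As $s_\beta$ permutes $R^+\setminus\{\beta\}$, replacing $\psi$ by $\psi s_\beta$ preserves (5.3). There are three cases.

*The curve $\beta$ is fixed.* Since $\det\circ\,\tau=\det^{-1}$, we have $\det\psi(\beta)=-1$. Reflect in $\beta$ and change its sign. This preserves (5.1). For another curve $\beta'$, both sides of (5.2) are multiplied by $(-1)^{\beta\cdot\beta'}$.

*The curve $\beta$ is invariant but not fixed.* By (5.2), $F_+\cdot\beta=F_-\cdot\beta=1$, so reflection in $\beta$ preserves (5.1). Two curves of this kind are pulled back from $Y/\iota$ and have even product. So (5.2) is preserved too.

*The curve $\beta$ is not invariant.* If $\beta\cdot\iota\beta=1$, then $\beta+\iota\beta$ is a positive root of determinant $1$, contradicting (5.3). If $\beta\cdot\iota\beta\ge2$, then $\beta+\iota\beta$ lies in the closed positive cone, contradicting $C\cdot\beta<0$. So the two curves are disjoint, and they miss $F$. Reflect in both. Their determinants are inverse to each other, so (5.1) and (5.2) are preserved.

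The process terminates, and Lemma 4.4 applies. ∎

## 6. Reduction of the rank

We first state two results about surfaces, proved in Appendices B and C. We then return to connections. Write $\kappa=C^2$, and call a ruling *fixed* if $\iota$ preserves each of its fibres.

**Proposition 6.1.** *For $C$ as in Proposition 5.2, either $\kappa\le6d+18$, or there is a fixed differential ruling $f'$ with $C\cdot f'=2$.*

**Proposition 6.2.** *For $C$ as in Proposition 5.2, there is a fixed differential ruling $f'$ with $C\cdot f'\le1152(\kappa+1)$.*

*For any nonzero nef $C\in\Lambda$, there is a differential ruling satisfying the same bound, provided $C$ is first divided by a suitable integer when $\kappa=0$.*

*Proof of Theorem 1.1.* Since $d\ge2$, the two propositions give a fixed differential ruling with $C\cdot f'\le cd$. Let $g_0$ be a word carrying $f'$ to $f$. By Lemma 4.3, $\psi g_0^{-1}=g^{-1}\varphi'$ for a labelling $\varphi'$ and some $g=\Phi u\in\widetilde W$. Lemma 3.1 gives
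$$\operatorname{rk}\Phi V\le\operatorname{rk}g[V]=C\cdot f'.$$

*Commutation with duality.* The involution $g_0\iota g_0^{-1}$ fixes $z$ and negates $\omega$, so it has the form $y\mapsto-y+h(z)$. It corresponds under $\varphi'$ to $g\tau g^{-1}$. Hence $g\tau g^{-1}$ preserves the rank, and it preserves the subgroup of rank zero classes supported at each point.

Put $\nu=\operatorname{rk}\circ\,\Phi$. We have shown $\nu u\tau=\nu u$. So the dominant forms $\nu$ and $\nu\tau$ lie in one $W$-orbit, and are equal. Thus $\Phi\tau\Phi^{-1}$ preserves the rank.

This operation is duality followed by a word. By Lemma 3.2 it acts on $\mathcal A$ as $M\mapsto\sigma_*(M^\vee\otimes L)$. It differs from $g\tau g^{-1}$ by an element of $W$, and any element of $W$ fixes $v_a-v_b$ for general $a,b$. Hence $v_{\sigma(a)}-v_{\sigma(b)}$ is supported at $\{a,b\}$, and $\sigma$ is the identity.

Composing $\Phi$ with the twist by a square root of $L^{-1}$, we obtain a natural isomorphism $\Phi(M^\vee)\cong(\Phi M)^\vee$.

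*Signs.* It follows that $\Phi$ matches the self-dual points of $\mathcal M(x)$ and $\mathcal M(\Phi x)$. The signs of the forms are compared by the natural automorphism of $\Phi$ which compares the two biduality isomorphisms. This automorphism is a scalar on each simple object. Any two non-isomorphic irreducible connections have a nonsplit extension on a small enough open set, so the scalar is constant. Thus $\Phi$ preserves all signs or reverses them all.

*Dimension.* The space $H^1(\operatorname{End}V)$ consists of the self-extensions of $V$ which split formally at every point [BE, §4]. Equivalently, these are the self-extensions of class $2[V]$. By stationary phase, words preserve this space. Its duality-invariant part has dimension $d(V)$, so $d(\Phi V)=d(V)$.

Finally, if $\kappa>6d+18$ we may take $C\cdot f'=2$. Then $\Phi V$ has rank two. It is not symplectic, since that would give $d=\kappa+2$. So it is dihedral. ∎

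*Proof of Theorem 1.2.* Start with any labelling, and reflect until the class of $V$ is nef. Then apply Proposition 6.2 and the first paragraph of the preceding proof. ∎

*Proof of Theorem 1.3.* On a curve of genus $\gamma$ the Euler–Poincaré formula gives
$$d=(2\gamma-2)\dim G+\sum_a\delta_a,\qquad \delta_a=\operatorname{Irr}_a(\operatorname{ad}P)+\dim G-h^0_a(\operatorname{ad}P).$$
So a bound on $\dim G$ bounds the genus, the number of singular points and the slopes.

If $\gamma\ge2$, then $\dim G\le d$. If $\gamma=1$, some $\delta_a$ is positive, and the centraliser $H$ of the local differential Galois group has codimension between $1$ and $d$. A maximal torus acts faithfully on $G/H$, so $G$ has rank at most $d$. This leaves classical groups in genus zero.

There $P$ is given by a rational one-form with values in $\operatorname{Lie}G$, so it defines a connection $V$ in the standard representation. In type $A$, $V$ is irreducible. In the other types it has no isotropic subconnection, so it is an orthogonal sum of distinct irreducible $V_i$, and
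$$d=\sum_id(V_i)+\sum_{i<j}\dim H^1(V_i\otimes V_j).$$
The automorphism $-1$ of $V_i$ acts by $-1$ on $H^1(V_i\otimes V_j)$. The moduli space is a smooth orbifold, and at a general point automorphisms act trivially on its tangent space. So the cross terms vanish there.

Apply Theorems 1.1 and 1.2 to the $V_i$. Except in cases (2) and (3), we reach bounded rank and bounded $\dim H^1(\operatorname{End})$. By (2.2), this bounds the number of non-scalar singularities and the slopes of $\operatorname{End}$. A twist removes all scalar singularities but one and makes the determinant regular singular; in the self-dual case a quadratic twist suffices. The result is bounded. The same count applies to the divided formal data in case (3).

In case (2) the connection is $\pi_*L$ for a double cover $\pi:X\to\mathbb P^1$, and $H^1(\Lambda^2\pi_*L)=H^1(X,\mathbb C)$. This bounds the genus of $X$. ∎

*Proof of Corollary 1.4.* By Proposition 3.3 we may replace $x$ by $\Phi x$. The smooth varieties in finitely many algebraic families have finitely many diffeomorphism types. This settles the bounded case.

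In the dihedral case, $x$ leaves finitely many choices for the formal data of $L$. For each choice, the possible $L$ form a torsor under $H^1(X,\mathbb C^*)\cong(\mathbb C^*)^d$. The connection $\pi_*L$ determines $L$ up to inversion. So each component is this torus, or the quotient by inversion of the complement of its $2$-torsion points. ∎

## 7. Examples

**One ramified circle.** Let $V$ be symplectic with the single circle $\langle z^{s/r}\rangle_\infty$ of multiplicity one, where $r$ is even and $s>r$ is prime to $r$. Then $C^2=(r-1)(s-r-1)-2$ and $Z\cdot C=s-r$. One further fixed curve has degree $1$ and sign $+$. Formula (5.1) gives $d=r(s-r-1)/2$. For $s/r=5/2$ this is the Painlevé I surface.

**Tensor products.** Let $V_1,V_2$ have dense monodromy in $\mathrm{SL}_2$ and disjoint sets of regular singularities, $k$ in all, with no local eigenvalue $\pm1$. Then $V_1\otimes V_2$ is irreducible and orthogonal, with
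$$d=2k-12,\qquad\dim H^1(\operatorname{End}(V_1\otimes V_2))=4d+18.$$
So the coefficient $6$ in Theorem 1.1 cannot be lowered below $4$.

**Dihedral connections.** Take local monodromies consisting of $2\gamma+2$ reflections and $k$ non-scalar rotations. Then $d=2\gamma$, while $\dim H^1(\operatorname{End}V)=4\gamma+2k-2$ is unbounded. So the exception in Theorem 1.1 is necessary.

## Appendix A. Reduction of curves and rulings

We prove Proposition 4.2. The local estimate below is Arinkin's [Ar, §4.3], with a strict version added.

**Lemma A.1.** *Let $x$ have nonnegative entries and rank $n>0$, with slopes $s_1,\dots,s_n$ at $\infty$. Put $\rho=\sum\max(0,s_i-1)$. Let $\varepsilon$ be an index on $\langle q\rangle_\infty$, where $q$ is zero or has non-integral slope $s$. If $q\ne0$, then*
$$\delta(\varepsilon,x)\ge n+\min(n,\rho).$$
*If $m_\varepsilon(x)=0$ and $x$ has a circle other than $\langle q\rangle$ at $\infty$, then strict inequality holds, even when $q=0$.*

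*Proof.* If $q=0$ and $m_\varepsilon=0$, then $\delta=n+\sum s_i>n+\rho$.

Otherwise let $u\ge2$ be the denominator of $s$, and let $A$ be the number of $i$ with $s_i\le s$. By Galois symmetry, at most $A/u$ exponential factors share the leading term of $q$. Also $m_\varepsilon/r(\varepsilon)\le A/u^2$. Hence
$$\delta-n\ge\sum_{s_i>s}s_i+Ah,\qquad h=s\left(1-\tfrac1u\right)-\tfrac1{u^2}.$$
If $s<2$, then $1/u\le s\le2-1/u$, which gives $h\ge\max(0,s-1)$ and $\delta-n\ge\rho$. If $s>2$, then $s\ge2+1/u$, which gives $h\ge1$ and $\delta-n\ge n$. When $m_\varepsilon=0$, the term $1/u^2$ can be omitted and the inequalities are strict. ∎

*Proof of Proposition 4.2.* It suffices to lower the intersection number $n$ with $f$ whenever it is positive.

For a $(-2)$-curve, let $x=x'$ be its class.

For a differential ruling, take a general fibre $\Gamma_t$ and blow it up twice where it meets the double section. This gives a $(-2)$-curve $\beta_t$. The first exceptional curve is $E_{I(t)}$ for a circle $I(t)$, and the second corresponds to a nontrivial index $\varepsilon(t)$. Fix a general $t'$, and put $x'=\beta_{t'}$ and $x=\beta_t$ with $t$ general. Then $x\cdot x'=0$, and $x$ has no nontrivial index on $I(t')$. The words constructed below belong to a finite set independent of $t$, so it is enough to lower the rank of $x$.

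In both cases the entries of $x$ are nonnegative and nonincreasing in $k$. At each $a$, choose $\varepsilon_a$ minimising $\delta(\cdot,x)$ among $o_a$ and the indices of $x'$. By (2.1),
$$\sum_a\delta(\varepsilon_a,x)\le2n+\frac{x\cdot x'}n\le2n.$$

Suppose the sum equals $2n$. Then we have a ruling, and every index of $x'$ is minimising. Take $\varepsilon_a=\varepsilon(t')$ at its point $a$. The class $x$ is nontrivial at $a$, since otherwise $\delta(o_a,x)=0<\delta(\varepsilon(t'),x)$. So the strict case of Lemma A.1 applies to this index.

*Case 1: the sum equals $2n$, or some $\varepsilon_a$ is ramified.* Move that point to $\infty$, and twist so that Lemma A.1 applies. We obtain
$$\sum_{a\ne\infty}\delta(\varepsilon_a,x)+\min(n,\rho)<n.$$
Thus $\rho<n$, and by the same lemma all other $\varepsilon_a$ are unramified. We may take $k=1$ in each, and twist them into the trivial indices without changing the circles at $\infty$. Now (3.1) gives $\operatorname{rk}\mathcal Fx<n$.

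*Case 2: the sum is smaller than $2n$ and all $\varepsilon_a$ are unramified.* Take $k=1$ in each. They define a rank one class $\zeta$ with $\zeta\cdot x<0$. Twist so that $\zeta$ is trivial at finite distance and tame at $\infty$, with exponent $\alpha$ there.

If $\alpha=0$, then $\mathcal F\zeta=v_0$. So the curve $\mathcal Fx$ is vertical, and we are done.

If $\alpha\ne0$, then $\zeta\cdot x$ equals $m_{o_0}-m_{(\langle0\rangle_0,\alpha,1)}$ evaluated on $\mathcal Fx$. Twist $\mathcal Fx$ by $-\alpha\,dz/z$ and apply $\mathcal F$ again. By (3.1), the rank is $\operatorname{rk}\mathcal F^2x+\zeta\cdot x=n+\zeta\cdot x<n$. ∎

## Appendix B. Bound for the self-intersection

We use the minimal model programme with scaling in the following form. Let $H$ be a nef rational class on a smooth rational surface, possibly invariant under an involution. Contract $K$-negative extremal rays, equivariantly, in the order in which $H+sK$ vanishes on them as $s$ increases. One reaches a surface with canonical class $K_0$ such that
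$$H=H_0-\sum m_je_j,\qquad H_0=-tK_0+b\,\mathfrak f\ \text{ is nef},\qquad0\le m_1\le m_2\le\dots\le t,\quad b\ge0.$$
Here the $e_j$ are total exceptional classes. The final surface is either a del Pezzo surface of invariant Picard rank one, with $b=0$, or a conic bundle of invariant Picard rank two with fibre $\mathfrak f$. Direct computation gives
$$-K\cdot H=tK_0^2+2b-\sum m_j,\qquad H^2=t(-K\cdot H)+2tb+\sum m_j(t-m_j).\tag{B.1}$$

*Proof of Proposition 6.1.* Let $\pi:Y\to Y'=Y/\iota$. This is a smooth rational surface, with $\pi^*K'=-D-F$. Put $H=\frac12\pi_*C$. Then $H^2=\kappa/2$ and $-K'\cdot H=F\cdot C/2\ge0$, and (5.1) becomes
$$d=H^2+K'\cdot H+F_+\cdot C.\tag{B.2}$$
Run the programme on $Y'$, without involution. It ends on $\mathbb P^2$ or a Hirzebruch surface, and $m_j\in\frac12\mathbb Z$.

**Step 1: large thresholds.** The desired bound follows if $H^2\le9$, or if $2H^2+3K'\cdot H\ge-9$. For $t\ge3/2$ the latter is immediate from (B.1). For $t\le3/2$ we use
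$$2H^2+3K'\cdot H=K_0^2\,t(2t-3)+b(8t-6)+\sum m_j(3-2m_j).$$
This is at least $-9$ on $\mathbb P^2$ if $t\ge1$, and on a Hirzebruch surface if $t\ge3/4$. We have $H^2\le9$ on $\mathbb P^2$ if $t\le1$, and also if $t=0$.

There remain Hirzebruch surfaces with $t=1/4$ or $t=1/2$. Put $P=\pi^*\mathfrak f$. Then
$$C\cdot P=4t,\qquad (D+F)\cdot P=4,\qquad F\cdot P\in\{0,2,4\}.$$

No ruling of $Y$ has $C$-degree one. Indeed all multiplicities over a relatively minimal model would be $0$ or $1$, giving $C^2+K\cdot C=-2$. This excludes $F\cdot P=0$, where $P$ splits into two conjugate fibres. It also shows that $F\cdot P=4$ when $t=1/4$.

Let $Q$ be a union of horizontal fixed curves outside $D$, with $p=Q\cdot P>0$. Its components are disjoint and have square at least $-2$, so $Q^2\ge-2p$. The Hodge index theorem gives $(pC-4tQ)^2\le0$, whence
$$C\cdot Q\ge\frac{p\kappa}{8t}-4t.\tag{B.3}$$

**Step 2: $t=1/4$.** All $m_j$ vanish, so $\kappa=1+2b$ and $F\cdot C=2\kappa+2$. If $F_+\cdot P\ge2$, then (B.2) and (B.3) give $\kappa\le2d+4$.

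Otherwise the horizontal part $Q$ of $F_-$ has $p\ge3$, and
$$2d=3\kappa+2-2F_-\cdot C\le4.$$
As $d\ge2$, equality holds throughout. Then $Q$ consists of three sections of square $-2$, and $3C-Q$ is proportional to $P$. The three sections therefore have equal $C$-degrees. But these degrees add up to $3\kappa/2-1$, and $\kappa$ is even. This is a contradiction.

**Step 3: $t=1/2$.** Here $H^2+K'\cdot H=-2+\sum m_j(1-m_j)\ge-2$. If $F_+$ has a horizontal component, (B.2) and (B.3) give $\kappa\le4d+16$.

Suppose it has none, and let $Q$ be the horizontal part of $F_-$. A vertical fixed curve has even multiplicity in its fibre. So those of positive $C$-degree, say $G_1,\dots,G_s$, have degree one and lie in distinct fibres. Hence
$$2d\le\kappa+s-C\cdot Q.\tag{B.4}$$

*Suppose $F\cdot P=4$.* Then $P$ is an elliptic fibration. The divisor $D$ is connected, being anticanonical on a rational surface, so it lies in one fibre. The other fibres are relatively minimal. They are not multiple, since a multiple fibre of a minimal rational elliptic surface supports its only anticanonical divisor.

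A non-multiple, non-reduced fibre has Euler number at least $6$, and the total is $12$. So $s\le3$.

The class $2C-Q+\sum G_i$ is orthogonal to $P$, so it has nonpositive square. Using $Q^2\ge-8$ and $G_i^2\ge-2$, we obtain $C\cdot Q\ge\kappa-2+s/2$. Thus $2d\le2+s/2<4$, a contradiction.

*Suppose $F\cdot P=2$.* Then $P$ is a fixed ruling of $C$-degree two. It remains to show that it is differential. Assume it is not, so that the horizontal part of $D$ is reduced. Since $\iota^*\omega=-\omega$, fixed components of $D$ have even multiplicity. So this horizontal part is $\pi^*R$ for a section $R$ outside the branch locus.

Contract the curves with $m_j=0$, obtaining $Y''$. On it $K''+2H=2b\,\mathfrak f$. So singular fibres consist of curves of square $-1$ and $H$-degree $1/2$, and curves of square $-2$ and $H$-degree $0$.

The form $\omega^{\otimes2}$ descends to $Y''$, with polar divisor
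$$2R+B+U\sim-2K''.$$
Here $B$ is the image of $Q$, and $U$ is effective and vertical. The double cover is branched along the components of odd multiplicity.

The images of the $G_i$ are smooth fibres of odd multiplicity in $U$. Adjunction gives $(B+U)\cdot R=4$. If $s=4$, the preimage of $R$ would have genus one, whereas the components of $D$ are rational. So again $s\le3$.

We claim that $C\cdot Q\ge\kappa$. Since $H\cdot R=0$,
$$C\cdot Q-\kappa=B\cdot R+(B-2H)\cdot(H-R).$$
Both $B-2H$ and $H-R$ have degree zero on $\mathfrak f$. So the last product is a sum of contributions from the singular fibres.

A curve which is in the branch locus, or which splits in the cover, has integral $H$-degree. Thus a vertical $(-1)$-curve $E$ is neither, and must meet the branch locus in at least two points. There are two possibilities for a singular fibre.

- Every $(-1)$-curve in it meets $B$. Then $B-2H$ is nonnegative on all its components, hence zero on all of them. The contribution is zero.
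- Some $(-1)$-curve $E$ meets two other components. Then the fibre is $E_1+2E+E_2$, with $R$ meeting $E_1$, say. On this fibre $H-R$ has the same degrees as $E_1/2$. The contribution is $B\cdot E_1/2\ge0$.

This proves the claim. Now (B.4) gives $2d\le3$, a contradiction. ∎

## Appendix C. Construction of a ruling of small degree

*Proof of Proposition 6.2.* Run the programme of Appendix B on $Y$ with $H=C$, equivariantly when $\iota$ is present. Let $Y_0$ be the result. Without involution it is $\mathbb P^2$ or $\mathbb F_e$.

With involution, all fixed curves are rational. The Bayle–Beauville classification of the possible end products [BB, §1] then leaves:

1. $\mathbb F_e$, with $\iota$ acting nontrivially on the base;
2. $\mathbb P^2$, with a fixed line;
3. $\mathbb P^1\times\mathbb P^1$, with fixed diagonal;
4. $\mathbb F_e$, with two fixed sections of squares $\pm e$;
5. a conic bundle with a fixed bisection, ramified exactly over the singular fibres.

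In the last case rationality forces two singular fibres. So $K_0^2=6$, and by adjunction the bisection has class $-K_0-\mathfrak f$ and square $2$.

**Step 1: the anticanonical degree.** Put $\mathsf a=-K_0\cdot C_0=tK_0^2+2b$. As $K\cdot C=0$, we have $t>0$, and (B.1) gives
$$\kappa=2tb+\sum m_j(t-m_j).$$
Here $m_j\in\mathbb Z$, $b\in\frac12\mathbb Z$, and $t$ lies in $\frac12\mathbb Z$ or, on $\mathbb P^2$, in $\frac13\mathbb Z$.

If $b>0$, then $t,b\le\kappa$. If $b=0<\kappa$, some $m_j$ satisfies $1\le m_j\le t-\frac13$, so $t\le4\kappa$.

If $\kappa=0$, then $b=0$ and each $m_j$ is $0$ or $t$. So $t$ is an integer and $C/t$ is integral. In the linear case replace $C$ by $C/t$. In the self-dual case $d=2$, and (5.1) shows that $t$ divides $4$.

In all cases $\mathsf a\le36(\kappa+1)$.

**Step 2: changing the surface.** We perform blow-ups on $D$ and contractions, pulling back or pushing forward $C_0$. The class stays nef, and its difference with $C$ stays effective on a common resolution. So it bounds the $C$-degree of every ruling.

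A blow-up does not change $\mathsf a$. Contracting $E$ on a surface with $K^2\ge2$ at most doubles $\mathsf a$, because $-K-E$ is effective by Riemann–Roch.

In case (4) with $e\ge3$, the negative section lies in $D$, with even multiplicity. The given ruling is then fixed and differential, of degree $2t\le\mathsf a$, and we are done.

In the remaining cases (2)–(5) there is a fixed curve of square $0$, $1$ or $2$. Blow up points of $D$ on it until its square is zero. It is then a fibre of an invariant ruling. The action on the base is nontrivial, because $\iota$ acts by $-1$ on the normal bundle. Contracting at most four curves equivariantly brings us to case (1).

In case (1), the horizontal part of $D$ is not an irreducible bisection. Indeed such a curve would be some $E_I$. Both $\iota$ and the deck involution would negate its residue form $d\alpha$. They commute, so they would coincide, and $\iota$ would act trivially on the base.

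Without involution, a surface $\mathbb F_e$ whose $D$ contains an irreducible bisection has $e\le2$. It is carried to $\mathbb P^2$ using at most one blow-up on $D$ and two contractions. On $\mathbb P^2$ the cubic $D$ is singular, since its components are rational. Blowing up a singular point gives $\mathbb F_1$ with a section in $D$.

We have thus reached a Hirzebruch surface on which the horizontal part of $D$ is a sum $S_1+S_2$ of sections. The degree $\mathsf a$ has been multiplied by at most $16$.

**Step 3: the ruling.** Suppose first that $S_1\ne S_2$. Their residue forms are $\pm ds$ for a coordinate $s$ on the base, and we may assume $\iota^*s=-s$. Let $\mathfrak f_0$ be the fibre $s=0$, and choose $w$ with divisor $S_2-S_1-k\mathfrak f_0$, where $k\ge0$ after renumbering. Then
$$\omega=\pm\frac{dw}w\wedge ds.$$
So $\iota$ preserves both sections, and $\iota^*w=\pm w$. One of $w$ and $ws$ is invariant. It defines a fixed differential ruling, of degree at most $C_0\cdot(S_2+\mathfrak f)\le2\mathsf a$.

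Suppose now that $D=2S_1+U$ with $U$ vertical. Take a base coordinate $s$ with $\iota^*s=-s$. The equation $\omega=dw\wedge ds$ prescribes the leading term of $w$ along $S_1$, as a section of $\mathcal O_{S_1}(S_1+U)$. Since $H^1(\mathcal O(U))=0$, it has a solution $w\in H^0(\mathcal O(S_1+U))$. The function $\iota^*w$ is also a solution, so by averaging we may take $w$ invariant. It defines a fixed differential ruling, of degree at most $\mathsf a$.

Without involution the same constructions apply, with the invariance conditions omitted. In every case the degree is at most $2\cdot16\cdot36(\kappa+1)=1152(\kappa+1)$. ∎
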